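\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\st}{\operatorname{st}}
\newcommand{\sus}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Separated models and their regular quotients]
{Separated models of flag and balanced complexes: classifying their regular quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Orlich classified by set partitions the regular sequences of variable differences for the separated models of a stacked simplicial complex. Their answer is the same for all models. We prove this independence of the model for every strongly connected flag complex and every balanced Cohen--Macaulay complex.

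We give explicit classifications for balanced Cohen--Macaulay complexes, in particular for polarizations of monomial ideals containing the squares of the variables, and for the separated models of quadratic monomial ideals with linear resolution. For $(x_1,\dots,x_n)^d$ the independence holds exactly when $n\le 2$ or $d\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Separating the variables of a monomial ideal for as long as possible leads to a \emph{separated model}, and an ideal usually has many of these. In the other direction one may divide a model by a \emph{regular linear space}, the span of a regular sequence of variable differences. This produces a family of monomial ideals with the same graded Betti numbers. We study how this family is parametrized, and how it depends on the model.

Fl{\o}ystad and Orlich \cite{FO} settled both questions for stacked simplicial complexes. If $V$ indexes the facets, the separated models are ideals $I(T)$ given by trees $T$ on $V$. By their main theorem, the regular linear spaces for $I(T)$ correspond to the partitions of $V$. Those with squarefree quotient correspond to the partitions of the edge set of $T$. In particular, neither number depends on $T$. This also happens for complexes which are not stacked.

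\begin{example}
Let $X$ be the pentagon $12345$ with two extra edges $1a$ and $1b$. One separated model comes from separating the variable $2$ twice. Another comes from separating each of $2$ and $5$ once. The two models are not isomorphic. Yet each has nine variables, and each has $1$, $7$ and $9$ regular linear spaces of dimensions $0$, $1$ and $2$. In both, $1$, $5$ and $4$ of these give squarefree quotients.
\end{example}

A \emph{ridge} of a pure complex is a face of codimension one. The complex is \emph{strongly connected} if any two facets are linked by a sequence of facets in which consecutive ones share a ridge. We call a complex \emph{tame} if it is flag and strongly connected, or if it is Cohen--Macaulay and satisfies:
\begin{itemize}
\item[$(*)$] Whenever $R\cup\{a\}$, $R\cup\{b\}$, $R\cup\{c\}$ are three distinct facets on a ridge $R$, the pair $\{a,b\}$ is not an edge.
\end{itemize}
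Stacked complexes are tame. So are the independence complexes of all Cohen--Macaulay graphs, all flag triangulations of connected manifolds with or without boundary, and all balanced Cohen--Macaulay complexes. Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\em Any two separated models of a tame complex have the same number of variables. Their regular linear spaces are in bijection, in a way that preserves dimension and preserves whether the quotient is squarefree.}
\medskip

For any one model these spaces correspond to the partitions of a graph into independent sets, so a single graph describes them for all models. The proof rests on a structural result, Theorem \ref{thm:slides}: the models are connected by local moves, which we call slides.

For balanced complexes the partitions can be taken on the set of colors. Say that two colors \emph{cross} if there is no pair of vertices, one of each color, which meets every facet.

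\medskip
\noindent{\bf Theorem \ref{thm:balanced}.}
{\em Let $X$ be a balanced Cohen--Macaulay complex with color set $E$, not a cone. Its regular linear spaces are in bijection with the pairs $(E_0,P)$, where $E_0$ is a set of colors having two vertices each, and $P$ is a partition of $E\sm E_0$ into sets of pairwise non-crossing colors. The quotient has Krull dimension $|P|$, and it is squarefree iff $E_0=\emptyset$.}
\medskip

This applies to every separated model of a monomial ideal $J$ having the squares of all variables among its minimal generators. There $e$ and $f$ cross iff $x_ex_f\notin J$ (Corollary \ref{cor:squares}). The ideals $I(T)$ are the case where $J$ is the square of the maximal ideal, so that nothing crosses.

We also treat all quadratic monomial ideals with linear resolution, Cohen--Macaulay or not. Their models are weighted versions of $I(T)$, and the regular linear spaces are counted by a product formula (Theorem \ref{thm:linear}).

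One might hope for Theorem \ref{thm:main} to hold for all Cohen--Macaulay complexes, for all pure flag complexes, or for all Cohen--Macaulay quadratic monomial ideals. Each of these statements is false. For powers of the maximal ideal we find the exact range.

\medskip
\noindent{\bf Theorem \ref{thm:powers}.}
{\em The separated models of $(x_1,\dots,x_n)^d$ all have the same number of regular linear spaces in each dimension iff $n\le2$ or $d\le 2$.}
\medskip

Separations were introduced in \cite{FGH}. Those of a Stanley--Reisner ideal at one variable are described in \cite{ABHL} and \cite{FO}. The ideals $I(T)$ occur in \cite{HR} as the inseparable bi-Cohen--Macaulay edge ideals, and in \cite{AFL} as polarizations. Polarizations of general Artin monomial ideals are studied in \cite{FGM}. Sufficient conditions for sums of variables to form a regular sequence are given in \cite{FHM}. Our results generalize those of \cite[Sections 5 and 6]{FO}. We do not pursue the quotients which are balls \cite[Section 8]{FO}, whose number depends on the model already for trees.

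\medskip
Section \ref{sec:sep} expresses separating and joining in terms of sets of facets. Section \ref{sec:slides} connects the models of a tame complex by slides, and Section \ref{sec:main} proves the main theorem. Sections \ref{sec:bal} and \ref{sec:lin} contain the explicit classifications. The counterexamples are in Section \ref{sec:limits}.

\section{Separations and joins in terms of facets}\label{sec:sep}

Let $k$ be a field and $k[A]$ the polynomial ring whose variables are the elements of a finite set $A$. For a simplicial complex $X$ on $A$ we assume that every element of $A$ is a vertex. Terms defined for ideals apply to $X$ through its Stanley--Reisner ideal. Write the facets as $F_v$, $v\in V$. For a face $G$ and a vertex $x$ put
\[ \st(G)=\{v\in V\mid G\sus F_v\},\qquad N_x=V\sm\st(x). \]
We call the sets $\st(G)$ \emph{stars}. The sets $N_x$ determine $X$. Two distinct vertices are \emph{adjacent} if they form an edge. We use the standard fact that in a Cohen--Macaulay complex the link of every face is strongly connected.

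\subsection{Separating a variable}

Let $I\sus k[A]$ be a monomial ideal, and let $A'$ arise from $A$ by replacing $z$ with two variables $z_1,z_2$. Following \cite{FGH}, a monomial ideal $J\sus k[A']$ is a \emph{simple separation} of $I$ at $z$ if
\begin{itemize}
\item the substitution $z_1,z_2\mapsto z$ takes $J$ onto $I$,
\item each $z_i$ divides a minimal generator of $J$, and
\item $z_1-z_2$ is a nonzerodivisor on $k[A']/J$.
\end{itemize}
A \emph{separation} is the result of zero or more such steps. A \emph{separated model}, or just a \emph{model}, is a separation which is inseparable, that is, admits no further step. We identify models which differ by the names of the variables.

Separation preserves graded Betti numbers and the Cohen--Macaulay property, and it gives a bijection on minimal generators. Hence the number of steps is bounded by the sum of the degrees of the generators. Models are squarefree, since otherwise a step of the standard polarization separates them further.

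\begin{definition}
Let $z$ be a vertex of $X$. The \emph{$z$-lobes} are the classes of the finest partition of $N_z$ such that each star contained in $N_z$ lies in one class. If $w\ne z$ is not adjacent to $z$, then $\Lambda_z(w)$ denotes the $z$-lobe containing $\st(w)$.
\end{definition}

Each lobe is connected by the stars it contains. The definition also gives:
\begin{equation}\label{eq:exit}
\text{a star which meets both a $z$-lobe $B$ and $V\sm B$ meets $\st(z)$.}
\end{equation}
If $X$ is flag, a star inside $N_z$ is contained in the star of a non-neighbor of $z$. The $z$-lobes then correspond to the components of the graph induced on these non-neighbors. In general they correspond to the components of the poset of faces $G$ with $G\cup\{z\}\notin X$. So the following is a restatement of \cite[Proposition 2.2]{FO}; see also \cite[Section 1]{ABHL}.

\begin{proposition}\label{pro:sep}
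The simple separations $X'$ of $X$ at $z$ correspond to the decompositions $N_z=N_1\sqcup N_2$ into two nonempty unions of $z$-lobes. The facets of $X'$ are again indexed by $V$. One has $N_{z_i}=N_i$, and the other sets $N_x$ are unchanged.
\end{proposition}

Every star of $X$ is thus a star of $X'$. The other stars of $X'$, which we call \emph{new}, have the form $S\sm N_1$ or $S\sm N_2$ for a star $S$ of $X$. Hence the lobes of a vertex $w\ne z$ can only merge on passing to $X'$. The $z_i$-lobes are exactly the $z$-lobes in $N_i$, because $S\sm N_2\sus N_1$ implies $S\sus N_z$. In particular one gets a model by going through the vertices once, and replacing each by one variable for each of its current lobes.

\begin{lemma}\label{lem:merge}
Let $z\neq w$ be non-adjacent, and let $B\ne\Lambda_z(w)$ be a $z$-lobe. Let $X'$ be given by $N_z=B\sqcup(N_z\sm B)$. If $B$ is also a $w$-lobe, then the only change in the $w$-lobes is that the distinct lobes $B$ and $\Lambda_w(z)$ merge. Otherwise the $w$-lobes do not change.
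\end{lemma}

\begin{proof}
Since $\st(w)\sus\Lambda_z(w)$, we have $B\sus N_w$. So $B$ lies in a single $w$-lobe $B'$. A new star $S\sm B$ inside $N_w$ has no effect, since then $S\sus N_w$. The other new stars are contained in $\st(z)\cup B$, which is itself a star of $X'$ inside $N_w$. So the total effect is to unite $B'$ and $\Lambda_w(z)$.

If $B'\neq\Lambda_w(z)$, then $B'\sus N_z$. It then lies in a single $z$-lobe, and so $B'=B$. Conversely, if $B'=B$ then $B'$ misses $\st(z)$ and so differs from $\Lambda_w(z)$.
\end{proof}

\subsection{Joining variables}

For a partition $\pi$ of $A$, write $x\equiv x'$ if $x$ and $x'$ lie in the same part. Let $L(\pi)$ be the span of the corresponding differences $x-x'$. It has dimension $|A|-|\pi|$, and every space spanned by variable differences arises from a unique $\pi$. We call $\pi$ and $L(\pi)$ \emph{regular} for $I$ if some basis of $L(\pi)$, equivalently every basis, is a regular sequence on $k[A]/I$. The minimal generators of $I$ then map bijectively to those of its image.

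\begin{lemma}\label{lem:local}
Let $I$ be a monomial ideal whose minimal generators $m_1,\dots,m_s$ have degree at most $d$. Then $\pi$ is regular iff their images $\overline m_i$ modulo $L(\pi)$ are distinct and every refinement $\pi'$ of $\pi$ with $\dim L(\pi')\le d-1$ is regular.
\end{lemma}

\begin{proof}
Regularity means that the first Koszul homology
\[ \operatorname{Tor}_1^{k[A]}\bigl(k[A]/I,\ k[A]/(L(\pi))\bigr) \]
vanishes. Equivalently, every relation among the $\overline m_i$ lifts to one among the $m_i$. The conditions are clearly necessary, so assume they hold. It is enough to lift the relation between two monomials $\overline m_i,\overline m_j$ given by their least common multiple.

Their greatest common divisor $g$ has degree $r\le d-1$. Choose divisors $x_1\cdots x_r$ of $m_i$ and $x_1'\cdots x_r'$ of $m_j$ which map to $g$, with $x_l\equiv x_l'$. Let $L(\pi')$ be spanned by the $x_l-x_l'$. Modulo $L(\pi')$ the greatest common divisor of $m_i$ and $m_j$ has degree exactly $r$. So our relation comes from a relation modulo $L(\pi')$. This one lifts, as $\pi'$ is regular.
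\end{proof}

\begin{proposition}\label{pro:reg}
Consider the following conditions on a partition $\pi$ of the vertices of $X$.
\begin{itemize}
\item[(i)] The sets $N_x$, for $x$ in any one part, are pairwise disjoint.
\item[(ii)] There are no four distinct variables with $x\equiv x'$, $y\equiv y'$, $N_x=N_{y'}$ and $N_{x'}=N_y=V\sm N_x$.
\end{itemize}
If $X$ is flag, then $\pi$ is regular iff {\rm(i)} and {\rm(ii)} hold. If $X$ is Cohen--Macaulay, or flag and strongly connected, then $\pi$ is regular iff {\rm(i)} holds.
\end{proposition}

\begin{proof}
The associated primes are generated by the sets $A\sm F_v$. So (i) says that each variable difference in $L(\pi)$ is a nonzerodivisor, and this is necessary. Assume (i) from now on. Then $L(\pi)$ meets the span of each $A\sm F_v$ in zero, so it cuts down the Krull dimension by $\dim L(\pi)$. In the Cohen--Macaulay case this gives regularity.

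Let $X$ be flag. By Lemma \ref{lem:local}, $\pi$ fails to be regular iff there are distinct generators $xy$ and $x'y'$ with $x\equiv x'$ and $y\equiv y'$. Four variables as in (ii) give such generators. Conversely, suppose they exist. If $x=x'$, then $y\ne y'$ and $\st(x)\sus N_y\cap N_{y'}=\emptyset$, which is impossible. So $x\ne x'$, and likewise $y\ne y'$. Then
\[ N_{x'}\sus\st(x)\sus N_y\sus\st(y')\sus N_{x'}, \]
which gives the equalities in (ii). By (i), either of $x'=y$ and $x=y'$ would force the other, making the generators equal. So the four variables are distinct.

Finally, in a strongly connected complex
\begin{equation}\label{eq:notwins}
N_x=N_y\ne\emptyset\quad\text{implies}\quad x=y.
\end{equation}
Indeed, there are $u\notin N_x$ and $v\in N_x$ whose facets share a ridge, and $F_u\sm F_v$ is a single vertex. So (ii) is then automatic.
\end{proof}

\begin{remark}
The Cohen--Macaulay case is \cite[Corollary 2.6]{FO}. That corollary is stated for all complexes, but some hypothesis is needed. For two disjoint edges $ab$ and $cd$, the differences $a-c$, $b-d$ satisfy (i), while the ring has depth one.
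\end{remark}

Let $\Gamma(X)$ be the graph on $A$ in which $x$ and $x'$ are joined when $N_x\cap N_{x'}\neq\emptyset$. Condition (i) says that the parts of $\pi$ are independent sets of $\Gamma(X)$.

Call $x\ne x'$ an \emph{exchange pair} if $R\cup\{x\}$ and $R\cup\{x'\}$ are facets for some ridge $R$.

\begin{lemma}\label{lem:sqfree}
Let $X$ be tame and $\pi$ regular. The quotient is squarefree iff no part of $\pi$ contains an exchange pair.
\end{lemma}

\begin{proof}
The quotient fails to be squarefree iff some minimal nonface contains two variables $x\equiv x'$. For an exchange pair, any minimal nonface inside $R\cup\{x,x'\}$ contains both.

Conversely, let $G\sqcup\{x,x'\}$ be a minimal nonface with $x\equiv x'$. Then $\st(G)$ is contained in the disjoint union $N_x\sqcup N_{x'}$ and meets both sets. The link of $G$ is strongly connected; in the flag case $G=\emptyset$. So some facet in $N_x$ shares a ridge with some facet in $N_{x'}$, and $x,x'$ is an exchange pair.
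\end{proof}

\section{Tame complexes and slides}\label{sec:slides}

We determine when separations at two different vertices obstruct each other. We then show that all models of a tame complex are connected by one kind of move.

\subsection{Separating tame complexes}

A pure flag complex satisfies $(*)$, since otherwise $R\cup\{a,b\}$ would be a face. So every tame complex is strongly connected and satisfies $(*)$.

\begin{lemma}\label{lem:tame}
Let $X$ be tame.
\begin{itemize}
\item[a.] Every simple separation $X'$ of $X$ is tame.
\item[b.] A simple separation at $z$ does not change the lobes of a vertex $w$ adjacent to $z$.
\item[c.] Distinct vertices with a common lobe are not adjacent.
\end{itemize}
\end{lemma}

\begin{proof}
In a and b, let $X'$ be given by $N_z=N_1\sqcup N_2$.

\emph{a.} Being flag, pure or Cohen--Macaulay passes to $X'$. Two facets sharing a ridge $R$ in $X$ still share a ridge in $X'$, unless one is in $N_1$ and the other in $N_2$. In that case $R\cup\{z\}$ is a facet by \eqref{eq:exit}, and in $X'$ it shares a ridge with each of them. So $X'$ is strongly connected.

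To check $(*)$, take three facets of $X'$ on a ridge $R'$, with remaining vertices $a,b,c$. Every facet contains $z_1$ or $z_2$, so we may assume $z_1\in R'$. Deleting $z_1$ and renaming $z_2$ as $z$ gives three facets of $X$ on a ridge. If $a,b\neq z_2$, they are non-adjacent in $X$, hence in $X'$. If, say, $b=z_2$, then $a$ is not adjacent to $z$ in $X$, so $\st(a)$ lies in one $z$-lobe. This star meets $N_2$, because $R'\cup\{a\}$ omits $z_2$. So $\st(a)\sus N_2$, and $a$ is not adjacent to $z_2$.

\emph{b.} In the flag case the $w$-lobes are determined by the stars of the non-neighbors of $w$, and these do not change.

In the Cohen--Macaulay case the links of $X'$ are strongly connected. So if two $w$-lobes merge, some ridge $R'$ of $X'$ has a star which lies in $N_w$ and meets two $w$-lobes of $X$. This star is new. Say $R'=R\cup\{z_1\}$, where $R$ is a ridge of $X$ not containing $z$, so that the star is $\st(R)\sm N_1$.

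Now $\st(R)\not\sus N_w$, since it meets two $w$-lobes. Thus $R\cup\{w\}$ is a facet, and it lies in $N_1$. The set $\st(R)\sm N_1$ has at least two elements, at most one of them in $\st(z)$, so it meets $N_2$. By \eqref{eq:exit}, $R\cup\{z\}$ is a facet too. We have found three facets on $R$, and $(*)$ says that $w$ is not adjacent to $z$, a contradiction.

\emph{c.} Let $B$ be a lobe of both $z$ and $w$. By strong connectivity, the star of some ridge $R$ meets both $B$ and $V\sm B$. By \eqref{eq:exit}, $R\cup\{z\}$ and $R\cup\{w\}$ are facets. A third facet on $R$ lies in $B$, so $(*)$ applies.
\end{proof}

\subsection{Connecting the separated models}

\begin{definition}\label{def:slide}
Let $W$ be a tame complex with two vertices $z\ne w$ which have exactly two lobes each, and which have a lobe $B$ in common. Let $Y$ and $Y'$ be the simple separations of $W$ at $z$ and at $w$. If both are inseparable, we say that they differ by a \emph{slide}.
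\end{definition}

For the ideals $I(T)$, a slide moves one end of an edge of $T$ along a neighboring edge. The induction in the next proof follows the pattern of Newman's diamond lemma.

\begin{theorem}\label{thm:slides}
Any two separated models of a tame complex $X$ are connected by a sequence of slides, through separated models of $X$.
\end{theorem}

\begin{proof}
Call two models equivalent if they are so connected. We use induction on the largest number of successive simple separations of $X$. If it is zero there is nothing to prove. Otherwise, by Lemma \ref{lem:tame}a and induction, the models of any one simple separation of $X$ are all equivalent.

Say that a model \emph{splits} $z$ if it has at least two variables over $z$. It is then a model of a simple separation at $z$. To see this, divide these variables into two nonempty groups, and join variables back to $X$ in such an order that the two groups are joined last. This is allowed, since every basis of a regular linear space is a regular sequence.

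Any two simple separations at $z$ have a common separation, the one with a variable for each $z$-lobe. So for each separable vertex $z$, the models splitting $z$ lie in one equivalence class $[z]$. Every model splits some vertex, so it remains to show $[z]=[w]$ for separable vertices $z\ne w$. Write $z\sim w$ if some model splits both. In that case $[z]=[w]$.

\smallskip
\noindent\emph{Claim.} If $z\not\sim w$, then $z$ and $w$ are not adjacent. Moreover there is a set $B$ such that the $z$-lobes are exactly $\Lambda_z(w)$ and $B$, and the $w$-lobes are exactly $\Lambda_w(z)$ and $B$.
\smallskip

Indeed, $w$ has only one lobe after any simple separation at $z$. By Lemma \ref{lem:tame}b the two vertices are not adjacent. Let $B\neq \Lambda_z(w)$ be any $z$-lobe. By Lemma \ref{lem:merge} the $w$-lobes must be exactly $\Lambda_w(z)$ and $B$. This determines $B$, and the claim follows.

Now assume $z\not\sim w$, and let $Y$ and $Y'$ be the simple separations at $z$ and at $w$. If both are inseparable they differ by a slide, so $[z]=[w]$. Otherwise we may assume that $Y$ is separable at some vertex $u$. The vertex $w$ and the two copies of $z$ have one lobe each in $Y$. So $u$ is a third vertex of $X$, it is separable in $X$, and $u\sim z$. It is enough to prove $u\sim w$.

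Suppose not. By the claim, $u$ has exactly two lobes $\Lambda_u(w)$ and $C$, and the $w$-lobes are $\Lambda_w(u)$ and $C$. There are two possibilities.
\begin{itemize}
\item $C=B$. Then $u$ and $z$ are not adjacent by Lemma \ref{lem:tame}c, and $B\ne\Lambda_z(u)$ since $B\sus N_u$. By Lemma \ref{lem:merge} the two $u$-lobes merge in $Y$.
\item $C=\Lambda_w(z)$. Then $\st(u)\sus\Lambda_w(u)=B$. So $V\sm B$, which is a star of $Y$, lies in $N_u$. It contains both $\st(z)\sus C$ and $\st(w)\sus\Lambda_u(w)$. Again the two $u$-lobes merge in $Y$.
\end{itemize}
Both contradict that $Y$ is separable at $u$.
\end{proof}

\section{Regular quotients of separated models}\label{sec:main}

We transport regular partitions along a slide, and deduce the main theorem.

Fix $W,z,w,B,Y,Y'$ as in Definition \ref{def:slide}. The symbols $\st$ and $N_x$ refer to $W$. Put $M_z=N_z\sm B$ and $M_w=N_w\sm B$. By Lemma \ref{lem:tame}c we have $\st(w)\sus M_z$ and $\st(z)\sus M_w$.

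We give $Y$ and $Y'$ the same variables: those of $W$, and one more variable $y$ with $N_y=B$. The sets of facets omitting $y$, $z$ and $w$ are
\[
\begin{array}{c|ccc}
 & y & z & w\\ \hline
Y & B & M_z & M_w\cup B\\
Y' & B & M_z\cup B & M_w
\end{array}
\]
and every other variable $x$ keeps its set $N_x$. Thus $Y'$ arises from $Y$ by replacing $z$ with $w$ in the facets indexed by $B$. Let
\[ D=\{x\ne z,w\mid \emptyset\ne N_x\sus B\}. \]

\begin{lemma}\label{lem:cross}
If $x\notin D\cup\{z,w\}$ and $N_x$ meets $B$, then $N_x$ meets both $M_z$ and $M_w$.
\end{lemma}

\begin{proof}
The set $N_x$ meets both $B$ and $V\sm B$, and it is a single lobe in $Y'$. So some star $S'\sus N_x$ of $Y'$ meets both $B$ and $V\sm B$. We can write $S'=S\sm N$, where $S$ is a star of $W$ and $N\sus N_w$. By \eqref{eq:exit}, $S$ meets $\st(w)$, and hence so does $S'$. Thus $N_x$ meets $M_z$. The same argument in $Y$ shows that it meets $M_w$.
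\end{proof}

Let $\pi$ be a regular partition for $Y$. Define $\pi'$ by taking the elements of $D$ which lie in the part of $z$, and moving them to the part of $w$.

\begin{proposition}\label{pro:slide}
The map $\pi\mapsto\pi'$ is a bijection from the regular partitions for $Y$ to those for $Y'$. It preserves the number of parts. The quotient by $\pi$ is squarefree iff the quotient by $\pi'$ is.
\end{proposition}

\begin{proof}
Both complexes are tame, so regularity is condition (i) of Proposition \ref{pro:reg}. In $Y$ the set of $w$ contains $B$. So the sets of the other members of its part avoid $B$, and this part contains no element of $D$.

If $z$ is in this part, then $\pi'=\pi$, and the table shows that $\pi'$ is regular for $Y'$. Suppose $z$ is in another part. Any $x\ne z$ which stays in the part of $z$ has $N_x\cap M_z=\emptyset$ and $x\notin D$. By Lemma \ref{lem:cross}, $N_x$ avoids $B$, and so it avoids $M_z\cup B$. The moved variables have pairwise disjoint sets inside $B$. These avoid $M_w$ and the sets of the other members of the part of $w$. So $\pi'$ is regular for $Y'$.

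The number of parts is unchanged. The same construction with $z$ and $w$ interchanged gives the inverse map.

\smallskip
For the last statement we use Lemma \ref{lem:sqfree}. Let $x,x'$ be an exchange pair of $Y'$ lying in one part of $\pi'$. By symmetry it is enough to show that it is an exchange pair of $Y$ lying in one part of $\pi$. The second property can fail only if the common part in $\pi'$ contains $w$ and exactly one of $x,x'$ is in $D$. Let $u,v\in V$ index two facets of $Y'$ on a ridge which give the exchange, with $u$ omitting $x$ and $v$ omitting $x'$.

\smallskip\noindent
1. Suppose $u,v\notin B$. These facets are the same in $Y$, and neither $x$ nor $x'$ is in $D$.

\smallskip\noindent
2. Suppose $u,v\in B$. In $Y$ both facets have $w$ replaced by $z$, so $x,x'$ is still an exchange pair, and it is disjoint from $\{z,w\}$. Both $N_x$ and $N_{x'}$ meet $B$. If the common part contains $w$, they avoid $M_w$. Then $x,x'\in D$ by Lemma \ref{lem:cross}.

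\smallskip\noindent
3. Suppose exactly one of $u,v$ is in $B$, say $u$. Then $x=y$. Also $x'\neq w$, since otherwise $u$ and $v$ would index the same facet of $W$. So in $W$ we have $F_u=R\cup\{x'\}$ and $F_v=R\cup\{w\}$ for a ridge $R$. By \eqref{eq:exit}, $R\cup\{z\}$ is a facet $F_t$ of $W$. In $Y$ the facets indexed by $u$ and $t$ show that $y,x'$ is an exchange pair. Moreover $t\in N_{x'}\cap M_w$, so the common part does not contain $w$.
\end{proof}

\begin{theorem}\label{thm:main}
Any two separated models $Y$ and $Y'$ of a tame complex have the same number of variables. Their regular linear spaces are in bijection, in a way that preserves dimension and preserves whether the quotient is squarefree.

In particular, for every model $Y'$ the regular linear spaces correspond to the partitions of the one graph $\Gamma(Y)$ into independent sets.
\end{theorem}

\begin{proof}
Connect the two models by slides, using Theorem \ref{thm:slides}. Each slide preserves the number of variables. Compose the bijections of Proposition \ref{pro:slide}. The last statement follows from Proposition \ref{pro:reg}.
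\end{proof}

The bijection is built from a chosen sequence of slides, and we do not claim that it is canonical.

\section{Balanced complexes and partitions of the colors}\label{sec:bal}

We classify the regular linear spaces of any balanced Cohen--Macaulay complex, separated or not.

A complex is \emph{balanced} if its vertices are divided into color classes $A_e$, $e\in E$, such that each facet has exactly one vertex of each color. Exchange pairs then have one color, so $(*)$ holds. Separations of a balanced complex are balanced: if $z\in A_e$ and $N_z=N_1\sqcup N_2$, replace $A_e$ by the two classes $\{z_i\}\cup\{x\in A_e\mid\st(x)\sus N_i\}$.

Let $X$ be balanced, Cohen--Macaulay and not a cone. The sets $N_x$ are nonempty, and by \eqref{eq:notwins} they are distinct. Two colors $e\ne f$ are \emph{non-crossing} if $N_x\cap N_y=\emptyset$ for some $x\in A_e$ and $y\in A_f$.

Each color partitions $V$ into stars, and non-crossing is what Dress, Moulton and Steel \cite{DMS} call strong compatibility of two partitions. The idea of representing such partitions by a tree comes from phylogenetics, see \cite{DMS}. We prove what we need.

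\begin{lemma}
For non-crossing colors $e,f$ the pair $(x,y)$ is unique. We write $x=g_e(f)$ and $y=g_f(e)$.
\end{lemma}

\begin{proof}
Let $(x',y')$ be another such pair, say with $x\ne x'$. If $y=y'$, then $N_y\sus\st(x)\cap\st(x')=\emptyset$. If $y\neq y'$, then $N_x\sus\st(y)\sus N_{y'}\sus\st(x')\sus N_x$, so $N_x=N_{y'}$. Both are impossible.
\end{proof}

\begin{theorem}\label{thm:balanced}
Let $X$ be a balanced Cohen--Macaulay complex with color set $E$, not a cone. Its regular linear spaces are in bijection with the pairs $(E_0,P)$, where $E_0$ is a set of colors having two vertices each, and $P$ is a partition of $E\sm E_0$ into sets of pairwise non-crossing colors. The quotient has Krull dimension $|P|$, and it is squarefree iff $E_0=\emptyset$.
\end{theorem}

\begin{proof}
Let $\pi$ be regular. If a part contains two vertices $x,x'$ of color $e$, then $N_x\sqcup N_{x'}=V$. So $A_e=\{x,x'\}$, and this is the whole part. Let $E_0$ be the set of such colors. For $e\in E_0$ the generator $xx'$ becomes a square. If $E_0=\emptyset$, the quotient is squarefree by Lemma \ref{lem:sqfree}.

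Form a bipartite graph $H$ whose nodes are the remaining colors and the remaining parts. Each remaining variable gives an edge from its color to its part. Consider a path or cycle from a color to a color, with successive edges $x_1,y_1,\dots,x_r,y_r$. Here $x_i\equiv y_i$, and $y_i,x_{i+1}$ have the same color. Therefore
\begin{equation}\label{eq:chain}
N_{x_1}\sus\st(y_1)\sus N_{x_2}\sus\dots\sus N_{x_r}\sus\st(y_r).
\end{equation}
For a cycle we have $r\ge2$ and $\st(y_r)\sus N_{x_1}$, giving the contradiction $N_{x_1}=N_{x_2}$. So $H$ is a forest. For a path from $e$ to $f$, \eqref{eq:chain} shows that $e,f$ are non-crossing and that the first edge is $g_e(f)$. Let $P$ consist of the color sets of the components of $H$.

The pair $(E_0,P)$ determines $\pi$. Indeed, let $e\neq f$ lie in $U\in P$. A third color $h\in U$ is on the path from $e$ to $f$ iff $g_h(e)\ne g_h(f)$. So $x\in A_e$ and $y\in A_f$ are in one part iff there is no such $h$, and $x=g_e(f)$, $y=g_f(e)$.

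Counting edges in the tree with color set $U$ gives
\begin{equation}\label{eq:count}
\#\text{variables}-\#\text{parts}=|U|-1 .
\end{equation}
Hence $\dim L(\pi)=|E|-|P|$, and the quotient has Krull dimension $|P|$.

It remains to show that every pair occurs. A color class with two vertices can always be taken as a part. So let $U$ be a set of pairwise non-crossing colors. We need a partition of the variables with colors in $U$ which satisfies (i) of Proposition \ref{pro:reg}, repeats no color within a part, and has connected graph $H$. For $|U|=1$ take singletons.

Otherwise choose $h\in U$, and by induction take such a partition for $U'=U\sm\{h\}$, with $n'$ variables. By \eqref{eq:count} it has $n'-|U'|+1$ parts. Only $n'-|U'|$ of the variables are not of the form $g_e(h)$. So some part $\beta$ consists entirely of variables $g_e(h)$. Replace $\beta$ by the sets
\[ \{y\}\cup\{g_e(h)\in\beta\mid g_h(e)=y\},\qquad y\in A_h. \]
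These satisfy (i) and repeat no color. They are all joined to the node $h$, so the graph is still connected.
\end{proof}

We apply this to Artin ideals. The next lemma is known, see \cite{AFL,FGM}.

\begin{lemma}\label{lem:artin}
Let $J\sus k[x_e]_{e\in E}$ be a monomial ideal with minimal generators $x_e^{a_e}$ for all $e\in E$, and possibly others. The models of $J$ are its squarefree separations, and they have exactly $a_e$ variables over $x_e$.
\end{lemma}

\begin{proof}
In a separation, let $m$ be the generator lifting $x_e^{a_e}$. A variable $x$ over $x_e$ divides a minimal generator, so it lies in an associated prime. This prime also contains a variable $x'$ dividing $m$. Differences of distinct variables over $x_e$ are nonzerodivisors, so $x=x'$. Hence there are at most $a_e$ variables over $x_e$, with equality if the separation is squarefree. In that case no further separation is possible.
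\end{proof}

\begin{corollary}\label{cor:squares}
Let $J\sus k[x_e]_{e\in E}$ be a monomial ideal with all $x_e^2$ among its minimal generators. Let $G$ be the graph on $E$ with edges the pairs $\{e,f\}$ such that $x_ex_f\notin J$. For every separated model of $J$, the regular linear spaces are in bijection with the partitions of subsets of $E$ into independent sets of $G$. Those with squarefree quotient correspond to such partitions of $E$ itself.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:artin} a model has variables $x_{e,0},x_{e,1}$ and contains the products $x_{e,0}x_{e,1}$. It is Cohen--Macaulay of Krull dimension $|E|$. So its complex is balanced with these pairs as color classes, and it is not a cone. The colors $e,f$ are non-crossing iff some $x_{e,i}x_{f,j}$ is in the model, that is, iff $x_ex_f\in J$. Now apply Theorem \ref{thm:balanced}.
\end{proof}

In particular, a longest regular sequence of variable differences with squarefree quotient has length $|E|$ minus the chromatic number of $G$. Note that every graph $G$ occurs.

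\begin{remark}
If $J$ is the square of the maximal ideal, the models are the ideals $I(T)$ and $G$ has no edges. Adjoining to $P$ the part $E_0\cup\{\ast\}$ gives an arbitrary partition of a set with $|E|+1$ elements, the number of vertices of $T$. This recovers the counts of \cite{FO}. For the standard polarization of a general $J$, the squarefree quotients are the complexes that Cook and Nagel \cite{CN} and Biermann and Van Tuyl \cite{BV} construct from a coloring.
\end{remark}

\section{Weighted trees and linear resolutions}\label{sec:lin}

The ideals of stacked complexes are quadratic, Cohen--Macaulay and have linear resolutions. We now drop the Cohen--Macaulay condition.

Let $T$ be a tree on $V$, with an integer $m(e,v)\ge1$ for each edge $e$ and each end $v$ of $e$. Take $m(e,v)$ variables whose star is the component of $T-e$ containing $v$, and say that they \emph{belong to} $e$. This defines a complex with facets indexed by $V$. Denote its ideal by $I(T,m)$. If all weights are $1$, this is the ideal $I(T)$ of \cite{FO}.

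Choose a root $\rho$ and direct the edges away from it. For an edge $e$ from $u$ to $v$ put $a_e=m(e,v)$ and $b_e=m(e,u)$. Let $P_u$ be the set of variables not in $F_u$, and $c_u=|P_u|$. Write $(t)_r=t(t-1)\cdots(t-r+1)$.

\begin{theorem}\label{thm:linear}
Let $I\ne0$ be a quadratic monomial ideal with linear resolution, such that every variable divides a minimal generator. Then every separated model of $I$ has the form $I(T,m)$.

A partition is regular for $I(T,m)$ iff the sets $N_x$ in each part are pairwise disjoint and, for each edge $e$, at most one part contains two variables belonging to $e$. If there are $n$ variables, then summing over the regular linear spaces $L$,
\[
\sum_L (t)_{n-\dim L}=(t)_{c_\rho}\prod_{e:\,u\to v}(t-c_u)_{b_e-1}\,\bigl(t-c_u+(a_e-1)b_e+1\bigr).
\]
The sum over those with squarefree quotient is $(t)_{c_\rho}\prod_{e:\,u\to v}(t-c_u)_{b_e}$.
\end{theorem}

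\begin{proof}
A model is squarefree and quadratic with linear resolution. By Fr\"oberg's theorem \cite{Fr} its complex is the clique complex of a chordal graph. By \cite{Ga} there is then a tree $T$ on the set $V$ of maximal cliques in which every $\st(x)$ is connected. All stars, and hence all lobes, are connected in $T$. Each $N_x$ is a single lobe, so $\st(x)$ and $N_x$ are the two sides of an edge. Both sides of every edge occur as stars, since the facets at its ends are incomparable. So the model is some $I(T,m)$.

The complex of $I(T,m)$ is flag, since pairwise intersecting subtrees have a common vertex. So the criterion for regularity is Proposition \ref{pro:reg}. A generator $xx'$ becomes a square iff $x\equiv x'$. Then $N_x\sqcup N_{x'}=V$, so $x$ and $x'$ belong to the same edge. Conversely, two variables in one part which belong to the same edge give a square.

The sum on the left counts the labelings of the variables by $1,\dots,t$ whose fibers form a regular partition. First label $P_\rho$, in $(t)_{c_\rho}$ ways. Then treat the edges in order of distance from $\rho$.

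At an edge $e$ from $u$ to $v$ we label the $b_e$ variables of $P_v\sm P_u$. Their set $N_x$ is the side of $e$ containing $v$. The set of an earlier variable is connected and meets the other side. So it meets $N_x$ iff that variable is in $P_u\cap P_v$. The variables of $P_u$ already have distinct labels. The new labels must be distinct and must avoid those on $P_u\cap P_v$. At most one of them may be among the $a_e$ labels on $P_u\sm P_v$. This gives
\[ (t-c_u)_{b_e}+a_eb_e\,(t-c_u)_{b_e-1} \]
choices, which is the stated factor. For a squarefree quotient only the first term is allowed.
\end{proof}

For a tree with $r$ edges and all weights $1$, the product is $(t)_{r-1}(t-r+1)^{r+1}$. Its coefficients in the falling factorials are the Stirling numbers counting the partitions of $V$, in agreement with \cite{FO}.

\section{Dependence on the model}\label{sec:limits}

We show that Theorem \ref{thm:main} fails under each of three natural weakenings of its hypothesis. The statements on separability in the examples are read off from Proposition \ref{pro:sep}, and regular variable differences are counted as pairs of disjoint sets $N_x$.

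\begin{example}[Cohen--Macaulay complexes]
The ideal $(ab,acd,bcd)$ defines a connected graph, so it is Cohen--Macaulay. It has the models
\[ (a_1b,\ a_2cd,\ bcd),\qquad (ab,\ ac_1d_1,\ bc_2d_2). \]
They have $5$ and $6$ variables, and $5$ and $10$ regular linear spaces of dimension one. So $(*)$ cannot be omitted.
\end{example}

\begin{example}[Pure flag complexes]
The complex with facets
\[ sab,\quad s'ab,\quad scd,\quad s'cd,\quad swp,\quad s'wp' \]
is pure and flag. Separating $w$ gives a model with $10$ variables and $6$ regular linear spaces of dimension one. Separating $a$ and $b$ gives a model with $11$ variables and $11$ such spaces. So strong connectivity cannot be weakened to purity.
\end{example}

\begin{example}[Quadratic ideals with squares]
Take the cone with apex $z$ over the cycle $s_1s_2s_3s_4a$, and the cone with apex $w$ over the cycle $s_1s_2s_3s_4b$. Their union $Y$ is a flag triangulation of a disc. The non-neighbors of each vertex induce a connected graph, so $Y$ is inseparable. Only the pair $z,w$ meets all ten facets, so $z-w$ spans the only nonzero regular linear space.

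Joining $z$ and $w$ gives a Cohen--Macaulay quadratic ideal $I$ in seven variables, with $Y$ as a model. Its generators involving $z$ are $z^2,za,zb$. In the standard polarization these become $zz',za,zb$. There the non-neighbors of $a$ are $z,s_2,s_3,b$, and $b$ is adjacent to none of the other three. So $a$ can be separated. Thus $I$ also has a model with at least nine variables, and with a regular linear space of dimension at least two.
\end{example}

By Lemma \ref{lem:artin}, all models of an Artin ideal have the same number of variables. The numbers of regular linear spaces may still differ.

\begin{theorem}\label{thm:powers}
Let $\mm=(x_1,\dots,x_n)$. The separated models of $\mm^d$ all have the same number of regular linear spaces in each dimension iff $n\le2$ or $d\le 2$. In all other cases the numbers differ already in dimension two.
\end{theorem}

\begin{proof}
For $n=1$ or $d=1$ there is only one model. For $d=2$ use Corollary \ref{cor:squares}.

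Let $n=2$. A model has the same bigraded Betti numbers as $\mm^d$. Let $m_i$ be its generator of bidegree $(i,d-i)$. For $i<d$ there is a relation of bidegree $(i+1,d-i)$, and it can only involve $m_i$ and $m_{i+1}$. So $m_{i+1}$ arises from $m_i$ by adding one variable over $x_1$ and removing one over $x_2$. Hence the model is the standard polarization.

Now let $n,d\ge3$. We compare the standard polarization with the box polarization of \cite{NR}. Both are models by Lemma \ref{lem:artin}, in variables $x_{p,i}$ with $1\le p\le n$ and $0\le i\le d-1$. Their minimal primes are the ideals $(x_{1,i_1},\dots,x_{n,i_n})$ with, respectively,
\[ i_1+\dots+i_n\le d-1\qquad\text{and}\qquad i_1\le\dots\le i_n. \]
The first list is indexed by the monomials outside $\mm^d$. The second is the Alexander duality between the letterplace and co-letterplace ideals of a chain \cite{FGH}.

So in the graphs $\Gamma$, the variables $x_{p,i}$ and $x_{q,j}$ with $p<q$ are joined iff $i+j\le d-1$, respectively iff $i\le j$. There are no other edges. Both graphs have $nd$ vertices and $M=\binom n2\binom{d+1}2$ edges.

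For each triple $p<q<r$ the second graph has $\binom{d+2}3$ triangles. The first has the $\binom{d+2}3$ triangles $(i,j,l)$ with $i+j+l\le d-1$, and in addition $(1,1,d-2)$. So the first graph has more triangles.

By Proposition \ref{pro:reg}, $\sum_L(t)_{nd-\dim L}$ is the chromatic polynomial of $\Gamma$. Its three leading coefficients are $1$, $-M$, and $\binom M2$ minus the number of triangles. So the two models have equally many regular linear spaces of dimension one, and the box polarization has strictly more of dimension two.
\end{proof}

\end{document}
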